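# A short proof that branchwidth can be computed in O\*(3ⁿ) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaneda, Kobayashi and Tamaki proved that branchwidth can be computed in time O(3.293ⁿ) for n-vertex graphs and O\*(4ⁿ) for n-vertex hypergraphs. We give a short, self-contained proof of both theorems, and the proof improves the bound for graphs to O\*(3ⁿ). A single closure rule on vertex sets characterizes branchwidth. Applying the rule to all pairs of sets takes O\*(4ⁿ) time. For graphs, inclusion–exclusion applies it in O\*(3ⁿ) time.

## 1. Introduction

Throughout, n is the number of vertices, and O\* hides factors polynomial in the input size.

**Previous results.** Branchwidth was introduced by Robertson and Seymour [9]. Oum [7] showed how to compute it in time O\*(2ᵐ), where m is the number of edges. Fomin, Mazoit and Todinca [2] obtained O\*((2√3)ⁿ) for graphs. To our knowledge, the best previous bounds in terms of n are those of Kaneda, Kobayashi and Tamaki [5]: O\*(4ⁿ) for hypergraphs and O(3.293ⁿ) for graphs. We prove the following.

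**Theorem.** There are deterministic algorithms, using O\*(2ⁿ) space, that compute

- **(a)** the branchwidth of an n-vertex hypergraph in time O\*(4ⁿ);
- **(b)** the branchwidth of an n-vertex graph in time O\*(3ⁿ).

**What is new.** Part (a) is Theorem 1 of [5], with a shorter proof. Part (b) strengthens Theorem 2 of [5], and it is where the main simplification lies.

The proof for graphs in [5] develops a second recurrence, based on blocks, block derivations and mid-triples. It then needs an extension lemma for bicovers, a subset-sum routine, and the Fomin–Villanger bound on connected sets [3]. It ends with a computer-assisted maximization of a function of four variables.

We need none of these. We use the same rule for graphs and hypergraphs. The new observation is that, in a graph, the cost of merging two vertex sets X and Y is a term depending on X plus a term depending on Y, once X ∩ Y and X ∪ Y are fixed (Lemma 3). All merges can therefore be found by inclusion–exclusion.

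**Borrowed ideas.**

- Our rule is the hypergraph recurrence of [5], without its condition on X ∩ Y and without its preprocessing. The idea of passing from edge sets to the vertex sets they span appears earlier in work of Kobayashi and Nakahata on linearwidth [6].
- Lemma 1, which lets us drop that condition, is an uncrossing argument in the style of [9]. It is used by Oum and Seymour [8, proof of Theorem 5].
- The inclusion–exclusion step is the covering product of Björklund, Husfeldt, Kaski and Koivisto [1]. Oum [7] applied the related subset convolution to width parameters. For branchwidth, his convolution runs over edge sets.

We prove all of these ingredients below, so the proof of the theorem relies on no cited result.

## 2. Definitions

Let H = (V, E) be a hypergraph. It is a *graph* if every edge has at most two vertices. Isolated vertices do not affect branchwidth, and an edgeless hypergraph has branchwidth 0. We therefore assume that E ≠ ∅ and that every vertex lies on an edge.

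For X ⊆ V, let E[X] be the set of edges contained in X. For F ⊆ E, let V(F) be the union of the edges in F, and put

$$\lambda(F)=|V(F)\cap V(E\setminus F)|=|V(F)|+|V(E\setminus F)|-n .$$

Clearly λ(F) = λ(E∖F). We have V(P ∪ Q) = V(P) ∪ V(Q) and V(P ∩ Q) ⊆ V(P) ∩ V(Q). Hence F ↦ |V(F)| is submodular, and so is λ:

$$\lambda(P\cap Q)+\lambda(P\cup Q)\le\lambda(P)+\lambda(Q).$$

Adding edges that bring no new vertices does not increase λ:

$$F\subseteq F'\subseteq E[V(F)]\quad\Longrightarrow\quad\lambda(F')\le\lambda(F). \tag{1}$$

Indeed, V(F′) = V(F) and V(E∖F′) ⊆ V(E∖F).

A *decomposition* of a nonempty set F ⊆ E is a rooted tree whose leaves are the elements of F and whose internal nodes have two children each. Each node *displays* the set of leaves in its subtree. The *width* of the decomposition is the maximum of λ(P) over the displayed sets P, where λ is always computed in H.

The *branchwidth* bw(H) is the minimum width of a decomposition of E. This is the definition in [5]; suppressing the root gives the usual unrooted one. We call F *k-branched* if it is empty or has a decomposition of width at most k.

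## 3. A closure rule for branchwidth

**Lemma 1.** If A, B ⊆ E are k-branched and λ(A ∪ B) ≤ k, then A ∪ B is k-branched.

*Proof.* Among the sets Z ⊆ E that contain A∖B and are disjoint from B∖A, choose one that minimizes λ(Z). For every P ⊆ A, the set P ∪ Z is also a candidate, so

$$\lambda(P\cap Z)\le\lambda(P)+\lambda(Z)-\lambda(P\cup Z)\le\lambda(P).$$

Restricting a decomposition of A to the leaves in Z replaces each displayed set P by P ∩ Z. Hence A ∩ Z is k-branched.

The complement E∖Z solves the same minimization problem with A and B exchanged, so B∖Z is k-branched too. The sets A ∩ Z and B∖Z are disjoint, and their union is A ∪ B. If one of them is empty, we are done. Otherwise, join their decompositions under a new root. ∎

Let k₀ be the maximum of λ({e}) over all edges e. Then k₀ ≤ bw(H) ≤ n. Fix an integer k ≥ k₀, so that every single edge is k-branched. For X, Y ⊆ V, define

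$$S(X,Y)=\{v\in X\cup Y:\ v\text{ lies on an edge contained in neither }X\text{ nor }Y\}.$$

The *good* sets form the smallest family of subsets of V that satisfies the following.

> **Rule.** Every edge is good. If X and Y are good and |S(X,Y)| ≤ k, then X ∪ Y is good.

Good sets are unions of edges. So if X and Y are good, then V(E[X] ∪ E[Y]) = X ∪ Y, and therefore

$$|S(X,Y)|=\lambda(E[X]\cup E[Y]). \tag{2}$$

**Lemma 2.** We have bw(H) ≤ k if and only if V is good.

*Proof.* (⇒) Take a decomposition of E of width at most k. We show, from the leaves upwards, that V(F) is good for every displayed set F. At the root, this says that V is good.

At a leaf, V(F) is an edge, so it is good. Suppose that the children of a node display A and B, and that X = V(A) and Y = V(B) are good. Then

$$A\cup B\subseteq E[X]\cup E[Y]\subseteq E[V(A\cup B)].$$

By (1) and (2), |S(X,Y)| ≤ λ(A ∪ B) ≤ k. Hence X ∪ Y = V(A ∪ B) is good.

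(⇐) First note that

$$F\text{ is }k\text{-branched}\quad\Longrightarrow\quad E[V(F)]\text{ is }k\text{-branched}. \tag{3}$$

To see this, add the missing edges one at a time, joining each to the current tree under a new root. The new leaves have λ ≤ k₀ ≤ k, and the new roots have λ ≤ k by (1).

We now show, by induction along the rule, that E[X] is k-branched for every good X. Taking X = V then gives bw(H) ≤ k.

If X is an edge e, apply (3) to {e}. Suppose that the rule produces X ∪ Y, where E[X] and E[Y] are k-branched. By (2) and Lemma 1, E[X] ∪ E[Y] is k-branched. By (3), so is E[X ∪ Y]. ∎

### The algorithm and the proof of part (a)

Start with the family 𝒜 of all edges. In one *round*, add to 𝒜 all sets X ∪ Y such that X, Y ∈ 𝒜 and |S(X,Y)| ≤ k.

A good set that is not an edge is first produced from two good proper subsets of itself. By induction on r, all good sets of size at most r are therefore present after r rounds. So n rounds find all good sets. Do this for k = k₀, …, n, and output the least k for which V is good. By Lemma 2, the output is bw(H).

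There are O(n²) rounds in total. Each can be performed by testing at most 4ⁿ pairs (X,Y), in polynomial time per pair, and only O(2ⁿ) sets are stored. This proves (a). ∎

## 4. A faster round for graphs

Now let H be a graph. For X ⊆ V, let ∂X be the set of vertices in X that have a neighbour outside X.

**Lemma 3.** If X, Y ⊆ V and W ⊆ X ∩ Y, then

$$|S(X,Y)|\ \le\ |\partial X\setminus W|+|\partial Y\setminus W|+|\partial(X\cup Y)\cap W|,$$

with equality when W = X ∩ Y.

*Proof.* Let v ∈ S(X,Y), and let vu be an edge contained in neither X nor Y. If v ∉ W, then v lies in ∂X∖W or in ∂Y∖W. If v ∈ W, then v lies in both X and Y, so u lies in neither, and v ∈ ∂(X ∪ Y) ∩ W. This proves the inequality.

Now let W = X ∩ Y. The three sets on the right lie in X∖Y, Y∖X and X ∩ Y respectively, so they are disjoint. It remains to check that each is contained in S(X,Y). A vertex v ∈ ∂X∖W lies on an edge not contained in X, and this edge is not contained in Y because v ∉ Y. The set ∂Y∖W is symmetric. Finally, an edge leaving X ∪ Y is contained in neither X nor Y. ∎

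### Proof of part (b)

It suffices to perform one round in O\*(3ⁿ) time and O\*(2ⁿ) space. Let 𝒜 be the family at the start of the round. For W ⊆ U ⊆ V, define a polynomial in an indeterminate t by

$$p_W(U)=\sum_{\substack{X,Y\in\mathcal A\\ W\subseteq X\cap Y,\ \ X\cup Y=U}} t^{\,|\partial X\setminus W|+|\partial Y\setminus W|}.$$

The round produces U if and only if

$$\text{for some }W\subseteq U,\ \ p_W(U)\text{ has a nonzero term of degree at most }k-|\partial U\cap W|. \tag{4}$$

Here "if" follows from the inequality in Lemma 3. "Only if" follows from the equality case, by taking W = X ∩ Y.

Fix W. We compute the table $p_W$, which is indexed by the $2^{n-|W|}$ supersets of W. For any table g with this index set, define

$$(\zeta g)(U)=\sum_{W\subseteq X\subseteq U} g(X).$$

The map ζ can be applied in place, with one pass for each v ∈ V∖W. The pass for v adds g(U∖{v}) to g(U) for every index U that contains v. Subtracting instead of adding undoes a pass. Thus ζ is invertible, and ζ and ζ⁻¹ each take at most $n2^{n-|W|}$ additions or subtractions.

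For X ⊇ W, put $f(X)=t^{|\partial X\setminus W|}$ if X ∈ 𝒜, and f(X) = 0 otherwise. We have X ∪ Y ⊆ U exactly when X ⊆ U and Y ⊆ U, so

$$(\zeta p_W)(U)=\sum_{W\subseteq X\subseteq U}\ \sum_{W\subseteq Y\subseteq U}f(X)f(Y)=\big((\zeta f)(U)\big)^2 .$$

We therefore obtain $p_W$ from f by applying ζ, squaring every entry, and applying ζ⁻¹. All polynomials that occur have degree at most 2n and integer coefficients with O(n) bits. The computation thus takes $O^*(2^{n-|W|})$ time and space.

Process the sets W one at a time, reusing the space, and mark every U that passes the test in (4). At the end, add the marked sets to 𝒜. The space used is O\*(2ⁿ). Up to a polynomial factor, the time is

$$\sum_{W\subseteq V}2^{\,n-|W|}=3^n .$$

This proves (b). ∎

## 5. Remarks

**Finding a decomposition.** An optimal decomposition can be found within the same bounds. The proof of Lemma 2 builds a decomposition of E[X ∪ Y] from decompositions of E[X] and E[Y]. This takes polynomial time, because the set Z in Lemma 1 can be found by polynomial-time submodular function minimization [4]. So it suffices to know, for each newly added set U, one pair (X,Y) that produces it.

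In (a), such a pair is found directly. In (b), record a largest W that satisfies (4) in the round in which U is added. A pair contributing the required term also passes the test with X ∩ Y in place of W, by Lemma 3. Hence X ∩ Y = W, and so Y = W ∪ (U∖X). Trying all X with W ⊆ X ⊆ U finds such a pair. This needs at most $\sum_U 2^{|U|}=3^n$ trials in total.

**Scope.** The authors of [5] conjecture that their alternative graph algorithm runs in time O(cⁿ) for some c < 3.293. Part (b) attains such a bound with a different algorithm, and it does not settle the running time of theirs. We make no claim about practical performance.
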